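\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\rf}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Bounded Hahn fields and real exponentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a field of bounded Hahn series with real coefficients can be expanded to a model of $T_{an,\exp}$ as soon as it admits any exponential function, and that the logarithm can be chosen transserial. This replaces the omega-map in a theorem of Berarducci, Kuhlmann, Mantova and Matusinski by a necessary and sufficient condition. We obtain the corresponding criterion over any model of $T_{\exp}$ or $T_{an,\exp}$, and we show that it fails for more general fields of series.
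\end{abstract}
\maketitle

\section{Introduction}

Let $\kappa$ be a regular uncountable cardinal, let $G$ be a multiplicative ordered abelian group, and let $\K=\R((G))_\kappa$ be the \textbf{$\kappa$-bounded Hahn field}, consisting of the Hahn series with fewer than $\kappa$ terms. We ask when $\K$ can be expanded to a model of the theory $T_{\exp}$ of the real exponential field, or of the theory $T_{an,\exp}$ of its expansion by the restricted analytic functions. An obvious necessary condition is that $\K$ has an \textbf{exponential}, by which we mean just an isomorphism of ordered groups $(\K,+,<)\cong(\K^{>0},\cdot,<)$. Such a map can be very far from real exponentiation: it may have infinite fixed points, or send an infinite element below all of its roots. We show that the obvious condition is nevertheless sufficient.

A full Hahn field $\R((G))$ with $G\neq1$ has no exponential \cite{KKS}. Kuhlmann and Shelah \cite{KS} built groups $G$ for which the bounded field has one, starting from an arbitrary linear order, and they obtained models of $T_{an,\exp}$ when that order has an automorphism moving every point in the same direction. Berarducci, Kuhlmann, Mantova and Matusinski found a sufficient condition that does not refer to a construction. They call $\K$ an \textbf{omega-field} if $(\K,+,<)\cong(G,\cdot,<)$, and prove that every omega-field $\R((G))_\kappa$ expands to a model of $T_{an,\exp}$ \cite[Theorem 3.8]{BKMM}. They also show that this condition is not necessary \cite[Theorem 4.5]{BKMM}. Omega-fields of more general series, including the transseries, are studied in \cite{BF}. Krapp \cite{Krapp} characterises the value groups of models of $T_{\exp}$ among the countable groups, and among the $\kappa$-saturated groups of cardinality $\kappa=\kappa^{<\kappa}$.

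Our main result gives the exact condition for bounded Hahn fields. We write $\K^\uparrow$ for the additive group of the series all of whose monomials are infinite.

\begin{thm*}[\ref{thm:main}]
For $\K=\R((G))_\kappa$ the following are equivalent:
\begin{enumerate}
\item $\K$ admits an exponential;
\item $G\cong\K^\uparrow$ as ordered groups;
\item $\K$ admits a transserial logarithm which makes it a model of $T_{an,\exp}$.
\end{enumerate}
\end{thm*}

The word \textbf{transserial} (Definition \ref{defn:log}) includes Schmeling's axiom (T4) for fields of transseries \cite{Schmeling}. This axiom is not considered in \cite{BKMM}, so the theorem strengthens the conclusion for omega-fields as well. Freni \cite[(Q1)]{Freni} asks which fields of series over an o-minimal field can be expanded to elementary extensions of it, and whether this can be done with (T4). He shows that, for large $\kappa$, the $\kappa$-spherical completions of models are bounded Hahn fields satisfying (T4). There the group $G$ is produced by the construction, whereas here both $G$ and $\kappa$ are given.

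Theorem \ref{thm:main} is proved for $\rf((G))_\kappa$, where $\rf$ is any model of $T_{an,\exp}$, and also with $T_{\exp}$ in place of $T_{an,\exp}$ in both hypothesis and conclusion. If $\rf$ is not archimedean, the exponential in (1) must be compatible with the valuation. Whether a model of $T_{\exp}$ suffices as a coefficient field is asked in \cite[\S2.6]{BKMM}. The hypothesis on $\rf$ cannot be weakened further (Corollary \ref{cor:coefficients}). We do not treat other o-minimal theories.

Let us describe the proof. As in \cite{KS}, we modify a given logarithm by an order automorphism of the set $P$ of positive elements of $\K^\uparrow$. The difficulty is to find one. In an omega-field $P$ is order isomorphic to a field, and so it has many automorphisms; in general we have no such description of $P$. Instead, we cut $P$ into convex pieces according to the orbits of the map induced by the logarithm. On a piece where the logarithm is too large, we show that the piece and its image under the exponential, up to archimedean equivalence, are both $\Z$-indexed sums of copies of a single interval. Shifting the index gives the required growth (Proposition \ref{prop:growth}). A second automorphism, which preserves leading monomials, then gives (T4) (Proposition \ref{prop:T4}).

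Finally, we show that the shape of the field matters. Neither our theorem nor that of \cite{BKMM} extends to arbitrary \textbf{analytic subfields} of $\R((G))$, although these are truncation closed and, for divisible $G$, are models of $T_{an}$.

\begin{thm*}[\ref{thm:examples}]
Among the real closed analytic subfields of Hahn fields with real coefficients, there is one which has an exponential but cannot be expanded to a model of $T_{\exp}$, and there is an omega-field which has no exponential.
\end{thm*}

\section{Preliminaries}

Throughout, $\kappa$ is a regular uncountable cardinal, $\rf$ is a real closed field, and a \textbf{chain} is a linearly ordered set. Our notation follows \cite{BKMM}.

\subsection{Hahn fields}
An element of $\rf((G))$ is a series $x=\sum_{i<\alpha}g_ir_i$, where $\alpha$ is an ordinal, the monomials $g_i\in G$ are strictly decreasing, and $r_i\in\rf^\times$. Its \textbf{support} is $\supp x=\{g_i:i<\alpha\}$, its sign is that of $r_0$, and its \textbf{truncations} are the series $\sum_{i<\beta}g_ir_i$ with $\beta\leq\alpha$. The subfield $\rf((G))_\kappa$ is defined by $\alpha<\kappa$.

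We write $x\preceq y$ if $|x|\leq r|y|$ for some $r\in\rf$. We write $x\asymp y$ if $x\preceq y\preceq x$, and $x\prec y$ if $y\not\preceq x$. For non-zero series these relations compare the leading monomials. In a given field of series, $O(1)$ and $o(1)$ are the sets of elements $\preceq1$ and $\prec1$.

\begin{defn}
A subfield $\K\subseteq\rf((G))$ is \textbf{analytic} if it contains $\rf$ and $G$, is closed under truncations, and is closed under the evaluation of formal power series over $\rf$ at finite tuples from $o(1)$. We put $\K^\uparrow=\{x\in\K:\supp x\subseteq G^{>1}\}$.
\end{defn}

The field $\rf((G))_\kappa$ is analytic. Every analytic subfield has lexicographic decompositions
\begin{equation}\label{eq:decomp}
\K=\K^\uparrow\oplus\rf\oplus o(1),\qquad \K^{>0}=G\cdot\rf^{>0}\cdot(1+o(1)).
\end{equation}

For a chain $\Gamma$, let $H(\Gamma)$ be the lexicographically ordered group of formal products $\prod_{i<\alpha}t^{\gamma_ir_i}$, with $\alpha<\kappa$, with $\gamma_i\in\Gamma$ strictly decreasing, and with $r_i\in\rf^\times$. If $\K=\rf((G))_\kappa$, then $\K^\uparrow\cong H(G^{>1})$.

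\subsection{Restricted analytic functions}
Let $T_{an}$ be the theory of the real field with all restricted analytic functions. It is o-minimal.

\begin{fact}[{\cite{DMM}, \cite[Fact 2.9]{BKMM}}]\label{fact:an}
If $\rf\models T_{an}$ and $G$ is divisible, then every analytic subfield of $\rf((G))$ is a model of $T_{an}$ extending $\rf$, when each restricted analytic function is evaluated at $r+\eps$ by its Taylor series at $r\in\rf^n$, for $\eps\in o(1)^n$.
\end{fact}

\subsection{Exponential fields}
A \textbf{logarithm} is the inverse of an exponential. Let $\K$ be an analytic subfield of $\rf((G))$. An exponential on $\K$ is \textbf{compatible} if it maps $O(1)$ onto $\{x>0:x\asymp1\}$.

\begin{lem}\label{lem:compatible}
If $\K$ has a compatible exponential, then $G\cong\K^\uparrow$ as ordered groups. If $\rf$ is archimedean and $\K$ has an exponential, then it has a compatible one.
\end{lem}
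\begin{proof}
For the first claim, pass to the quotients by $O(1)$ and $\{x>0:x\asymp1\}$, and use \eqref{eq:decomp}. For the second, choose $c$ with $\exp(c)=2$. The exponential $x\mapsto\exp(cx)$ maps the convex hull of $\Z$ onto the convex hull of $2^\Z$.
\end{proof}

Conversely, suppose that $\rf$ is equipped with a logarithm and that $\lambda:G\to\K^\uparrow$ is an isomorphism of ordered groups. By \eqref{eq:decomp}, the formula
\begin{equation}\label{eq:log}
\log\big(gr(1+\eps)\big)=\lambda(g)+\log(r)+\sum_{n\geq1}\frac{(-1)^{n+1}}{n}\eps^n,
\end{equation}
where $g\in G$, $r\in\rf^{>0}$ and $\eps\in o(1)$, defines a logarithm on $\K$. Its inverse is compatible, and satisfies $\exp(r+\eps)=\exp(r)\sum_n\eps^n/n!$ for $r\in\rf$.

\begin{defn}\label{defn:log}
A logarithm of the form \eqref{eq:log} is called \textbf{analytic}. It is \textbf{transserial} if it also satisfies the following two conditions.
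\begin{itemize}
\item[(GA)] $\log(y)<y^{1/n}$ for all $y>\rf$ and all integers $n\geq1$.
\item[(T4)] Whenever $(g_n)_{n\in\N}$ is a sequence in $G$ with $g_{n+1}\in\supp\log(g_n)$ for all $n$, the last term of $\log(g_n)$ is $\pm g_{n+1}$ for all sufficiently large $n$.
\end{itemize}
\end{defn}

\subsection{Models of real exponentiation}
Let $T_e$ be the theory of the ordered real field with the function $e=\exp|_{[0,1]}$, extended by $0$.

\begin{fact}\label{fact:axioms}
Let $F$ be an ordered field with an exponential such that $x\geq n^2$ implies $\exp(x)>x^n$, for every $n\geq1$.
\begin{enumerate}
\item If $(F,\exp|_{[0,1]})\models T_e$, then $(F,\exp)\models T_{\exp}$ \cite{Ressayre}.
\item If $F\models T_{an}$ and $\exp$ extends its restricted exponential, then $(F,\exp)\models T_{an,\exp}$ \cite{DMM}.
\end{enumerate}
Moreover, $T_{\exp}$ and $T_{an,\exp}$ are model complete \cite{Wilkie,DM}.
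\end{fact}

\subsection{Chains}
We need the following form of the Schr\"oder--Bernstein theorem; see \cite{Ervin} for a proof.

\begin{fact}[Lindenbaum]\label{fact:lindenbaum}
If a chain $X$ is isomorphic to an initial segment of a chain $Y$, and $Y$ is isomorphic to a final segment of $X$, then $X\cong Y$.
\end{fact}

\section{Correcting a logarithm}

In this section $\K=\rf((G))_\kappa$, and $\rf$ is equipped with an arbitrary logarithm. We prove the following.

\begin{thm}\label{thm:transserial}
If $G\cong\K^\uparrow$ as ordered groups, then $\K$ admits a transserial logarithm.
\end{thm}

We may assume that $G\neq1$.

\begin{notation}\label{not:E}
Put $V=\K^\uparrow$ and $P=V^{>0}$, and fix an isomorphism of ordered groups $E:V\to G$. It maps $P$ onto $G^{>1}\subseteq P$. So each $x\in V$ can be written
\[
x=\sum_{p\in P}E(p)\,x[p],\qquad x[p]\in\rf,
\]
and we put $S(x)=\{p\in P:x[p]\neq0\}$. For $a\in P$ let $\chi(a)=\max S(a)$. Then $\chi:P\to P$ is weakly increasing, and for $a,b\in P$ we have
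\begin{equation}\label{eq:chi}
E(\chi a)\asymp a,\qquad \chi(E(a))=a,\qquad \chi a<\chi b\iff a\prec b.
\end{equation}
All intervals are taken in $V$.
\end{notation}

The map $\chi$ is a contraction in the sense of F.-V.~Kuhlmann \cite{FVK}.

\subsection{Logarithms from automorphisms}
We use the twisting device of \cite{KS}. A chain automorphism $\sigma$ of $P$ induces an automorphism of the ordered group $V$, namely
\[
\widetilde\sigma(x)=\sum_{p\in P}E(\sigma p)\,x[p].
\]
Let $\log_\sigma$ be the analytic logarithm \eqref{eq:log} associated with $\lambda=\widetilde\sigma\circ E^{-1}$.

\begin{lem}\label{lem:twist}
Let $\sigma$ be a chain automorphism of $P$.
\begin{enumerate}
\item If $\chi(\sigma p)<p$ for all $p\in P$, then $\log_\sigma$ satisfies \textup{(GA)}.
\item Suppose that for every sequence $(p_n)$ in $P$ with $p_{n+1}\in S(\sigma p_n)$ for all $n$, the last term of $\sigma p_n$ is $\pm E(p_{n+1})$ for all large $n$. Then $\log_\sigma$ satisfies \textup{(T4)}.
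\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $y>\rf$, say $y\asymp E(x)$ with $x\in P$. The hypothesis at $p=\sigma^{-1}(x/n)$ gives $\chi x=\chi(x/n)<\sigma^{-1}(x/n)$, that is, $\sigma(\chi x)<x/n$. Therefore
\[
\log_\sigma(y)\asymp\widetilde\sigma(x)\asymp E(\sigma(\chi x))\prec E(x/n)\asymp y^{1/n}.
\]

(2) Let $(g_n)$ be as in (T4). After dropping $g_0$, all the $g_n$ lie in $G^{>1}$, so we can write $g_n=E(\sigma p_n)$ with $p_n\in P$. Then
\[
\log_\sigma(g_n)=\sum_{q\in P}E(\sigma q)\,(\sigma p_n)[q].
\]
Hence $p_{n+1}\in S(\sigma p_n)$, and the last term of $\log_\sigma(g_n)$ is $\pm g_{n+1}$ exactly when the last term of $\sigma p_n$ is $\pm E(p_{n+1})$.
\end{proof}

\subsection{Order types of intervals}
For $a,b\in P$, write $a\equiv b$ if the chains $[0,a)$ and $[0,b)$ are isomorphic.

\begin{lem}\label{lem:types}
Let $a,b\in P$.
\begin{enumerate}
\item If $a\asymp b$, then $a\equiv b$.
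\item If $a\equiv b$, then $E(a)\equiv E(b)$.
\item If $\chi a\equiv\chi b$, then $a\equiv b$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Say $a\leq b$, and choose $r\in\rf^{>0}$ with $rb\leq a$. Then $[0,a)$ is an initial segment of $[0,b)$. On the other hand $[0,b)\cong[0,rb)\cong[a-rb,a)$, which is a final segment of $[0,a)$. Apply Fact \ref{fact:lindenbaum}.

(2) An isomorphism $[0,a)\cong[0,b)$ fixes $0$, and so gives an isomorphism $f:(0,a]\to(0,b]$. The map $x\mapsto\sum_pE(f(p))\,x[p]$ is an isomorphism between the convex subgroups $\{x\in V:x\preceq E(a)\}$ and $\{x\in V:x\preceq E(b)\}$, and it sends $E(a)$ to $E(b)$.

(3) By (1), (2) and \eqref{eq:chi}, we have $a\equiv E(\chi a)\equiv E(\chi b)\equiv b$.
\end{proof}

Call a convex set $J\subseteq P$ \textbf{admissible} if there is a chain isomorphism $\sigma_J:J\to\chi^{-1}(J)$ such that $\chi(\sigma_Jp)<p$ for all $p\in J$.

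\begin{lem}\label{lem:shift}
Let $(a_n)_{n\in\Z}$ be a strictly increasing sequence in $P$. Suppose that there is $c\in P$ with
\[
a_{n+1}-a_n\equiv c\equiv E(a_n)\qquad\text{for all }n\in\Z.
\]
Then $J=\bigcup_n[a_n,a_{n+1})$ is admissible.
\end{lem}
\begin{proof}
Put $b_n=E(a_n)$. If $b_n\leq x<b_{n+1}$, then $a_n\leq\chi x\leq a_{n+1}$. If $a_n\leq\chi x<a_{n+1}$, then $b_{n-1}<x<b_{n+1}$. Thus $\chi^{-1}(J)=\bigcup_n[b_n,b_{n+1})$.

Since $b_{n+1}-b_n\asymp b_{n+1}\equiv c$, Lemma \ref{lem:types}(1) shows that all the intervals $[a_n,a_{n+1})$ and $[b_n,b_{n+1})$ are isomorphic to $[0,c)$. Let $\sigma_J$ map $[a_n,a_{n+1})$ isomorphically onto $[b_{n-2},b_{n-1})$, for each $n$. For $p\in[a_n,a_{n+1})$ we get $\chi(\sigma_Jp)\leq a_{n-1}<p$.
\end{proof}

\subsection{Obtaining the growth axiom}

\begin{prop}\label{prop:growth}
There is a chain automorphism $\sigma$ of $P$ with $\chi(\sigma p)<p$ for all $p\in P$.
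\end{prop}
\begin{proof}
It is enough to partition $P$ into admissible sets $J$. Indeed, $\chi$ is weakly increasing and surjective, so the sets $\chi^{-1}(J)$ form a partition of $P$ ordered in the same way, and we can take $\sigma=\bigcup_J\sigma_J$.

For $a\in P$ the sequence $(\chi^na)_{n\in\N}$ is monotone. It is strictly decreasing, eventually constant, or strictly increasing, and we let $P_-$, $P_0$, $P_+$ be the corresponding subsets of $P$. The elements $a$ and $\chi a$ always belong to the same one of these sets. We partition each set in turn.

\smallskip
\emph{The set $P_-$.} Let $a\in P_-$ and $b\in[\chi a,a]$. For all $n$ we have
\[
\chi^{n+2}b\leq\chi^{n+2}a<\chi^{n+1}a\leq\chi^nb,
\]
so $b\in P_-$. Hence $a$ and $\chi a$ lie in the same maximal convex subset of $P_-$. It follows that every such subset $J$ satisfies $\chi^{-1}(J)=J$, and the identity shows that it is admissible.

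\smallskip
\emph{The set $P_0$.} This is the disjoint union, over the fixed points $u$ of $\chi$, of the sets
\[
J_u=\{a\in P:\chi^na=u\text{ for some }n\}.
\]
Each $J_u$ is an increasing union of convex sets, so it is convex. By Lemma \ref{lem:types}(3) and induction on $n$, every $a\in J_u$ satisfies $a\equiv u$. Define
\[
a_0=u,\quad a_1=2u,\quad a_{-1}=u/2,\quad a_{n+1}=E(a_n),\quad a_{-n-1}=E(a_{-n})\quad(n\geq1).
\]
All these elements belong to $J_u$. Since $E(u)\asymp u$, we have $a_{-2}\prec u\prec a_2$, and by induction $a_{-n-1}\prec a_{-n}$ and $a_n\prec a_{n+1}$ for $n\geq1$. In particular $a_{n+1}\geq2a_n$ for all $n\in\Z$.

If $\chi^na=u$, then $\chi^na_{-n-1}=u/2<\chi^na<2u=\chi^na_{n+1}$, whence $a_{-n-1}<a<a_{n+1}$. So $J_u=\bigcup_n[a_n,a_{n+1})$. Finally $a_{n+1}-a_n\asymp a_{n+1}\equiv u$, and $E(a_n)\equiv u$ because $E(a_n)\in J_u$. Lemma \ref{lem:shift} applies with $c=u$.

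\smallskip
\emph{The set $P_+$.} For $a\in P_+$ consider the convex subgroup
\[
W(a)=\{w\in V:|w|<E(na)\text{ for some integer }n\geq1\}.
\]
From $\chi a<\chi(\chi a)$ and \eqref{eq:chi} we get $a\prec\chi a$. So $E(na)\prec E(\chi a)\asymp a$ for all $n$, and every element of $W(a)$ is $\prec a$. Thus any $b\in a+W(a)$ satisfies $a/2<b<2a$. This gives $\chi b=\chi a$, so $b\in P_+$, and it also gives $W(b)=W(a)$. Consequently the cosets $a+W(a)$ partition $P_+$.

Given $a\in P_+$, put $a_0=a$ and $a_{\pm n}=a\pm E(na)$ for $n\geq1$. Then $a+W(a)=\bigcup_n[a_n,a_{n+1})$. Each difference $a_{n+1}-a_n$ is $\asymp E(ma)$ for some $m\geq1$. Since $ma\asymp a\asymp a_n$, Lemma \ref{lem:types}(1) and (2) give
\[
a_{n+1}-a_n\equiv E(ma)\equiv E(a)\equiv E(a_n).
\]
Lemma \ref{lem:shift} applies with $c=E(a)$.
\end{proof}

\subsection{Obtaining the axiom (T4)}
In this subsection we assume that $\chi p<p$ for all $p\in P$. Applying this to $\chi p$ and using \eqref{eq:chi}, we get $\chi p\prec p$.

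\begin{prop}\label{prop:T4}
Under this assumption, there is a chain automorphism $\sigma$ of $P$ such that $\chi\circ\sigma=\chi$ and the hypothesis of Lemma \ref{lem:twist}\textup{(2)} holds.
\end{prop}

We shall re-expand each element of $V$ with respect to a well-ordering of $V$. The idea of adjoining a whole nested sequence in a single step comes from Ressayre's construction \cite{Ressayre}; see also \cite{Freni}. Here we must in addition keep the expansions shorter than $\kappa$, and obtain every such expansion.

For distinct $x,y\in V$ let $d(x,y)=\max S(x-y)\in P$. This is an ultrametric distance, with balls
\[
B(x,q)=\{y\in V:y-x\preceq E(q)\}\qquad(q\in P).
\]
The radius $q$ is determined by the ball. Call $N\subseteq V$ \textbf{closed} if $0\in N$ and $d(x,y)\in N$ for all distinct $x,y\in N$.

\begin{lem}\label{lem:step}
Let $N\subsetneq N'$ be closed sets. There is $U\subseteq N'\setminus N$ such that $N\cup U$ is closed and one of the following holds.
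\begin{enumerate}
\item[(a)] $U=\{u\}$, and $d(u,y)\in N$ for all $y\in N$.
\item[(b)] $U=\{u_n:n\in\N\}\subseteq P$, where $u_{n+1}\prec u_n$. The set $\{d(u_n,y):y\in N\}$ has minimum $u_{n+1}$, and its other elements lie in $N$. Every ball containing two elements of $U$ contains $0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u\in N'\setminus N$ and $y,y'\in N$. If $d(u,y')<d(u,y)$, then $d(u,y)=d(y,y')\in N$. So an element of $\{d(u,y):y\in N\}$ that lies outside $N$ must be the minimum of this set. If for some $u$ there is no such element, we have (a).

Otherwise each $u\in N'\setminus N$ determines such an element $u^+\in P\cap(N'\setminus N)$. Choose $u_0\in P\cap(N'\setminus N)$ and put $u_{n+1}=u_n^+$. Then $u_{n+1}\leq d(u_n,0)=\chi u_n\prec u_n$. Hence $d(u_n,u_m)=d(u_n,0)$ for $n<m$. This shows both that $N\cup U$ is closed and that a ball containing $u_n$ and $u_m$ contains $0$.
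\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:T4}]
Call $Y\subseteq V$ \emph{hereditary} if $0\in Y$ and, for each $x\in Y$, it contains $S(x)$ and all truncations of $x$. Hereditary sets are closed, since $d(x,y)\in S(x)\cup S(y)$, and unions of hereditary sets are hereditary. As $\kappa$ is regular and uncountable, each element of $V$ lies in a hereditary set of size $<\kappa$. So $V$ is the union of a continuous increasing sequence $(Y_\alpha)$ of hereditary sets, with $Y_0=\{0\}$, whose \emph{blocks} $Y_{\alpha+1}\setminus Y_\alpha$ have size $<\kappa$.

By Lemma \ref{lem:step} we can refine $(Y_\alpha)$ to a continuous increasing sequence $(N_\xi)$ of closed sets, with $N_0=\{0\}$, such that each $U_\xi=N_{\xi+1}\setminus N_\xi$ has the form (a) or (b) over $N_\xi$. Fix a well-ordering $\lhd$ of $V$ in which every $N_\xi$, and so every $Y_\alpha$, is an initial segment. Let $c(x,q)$ be the $\lhd$-least element of $B(x,q)$.

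We attach a scalar $s(B)\in\rf^{>0}$ to each ball $B$. Suppose that $U_\xi=\{u_n:n\in\N\}$ has the form (b). The ball $B=B(u_n,u_{n+1})$ meets $N_\xi$, so its $\lhd$-least element $c$ lies in $N_\xi$ and $d(u_n,c)=u_{n+1}$. We put
\[
s(B)=\big|(u_n-c)[u_{n+1}]\big|^{-1}.
\]
These balls have distinct radii as $\xi$ and $n$ vary, so there is no conflict. For all other balls put $s(B)=1$. For $x\in V$ define $\sigma x$ by its coefficients:
\begin{equation}\label{eq:sigma}
(\sigma x)[q]=s(B(x,q))\cdot\big(x-c(x,q)\big)[q]\qquad(q\in P).
\end{equation}
Thus $q\in S(\sigma x)$ if and only if $c(x,q)\neq x$ and $d(x,c(x,q))=q$.

\smallskip
\emph{Step 1: $\sigma x$ belongs to $V$.} If $q'<q$ are in $S(\sigma x)$, then $c(x,q')$ is an element of $B(x,q)$ different from $c(x,q)$, so $c(x,q)\lhd c(x,q')$. Hence $S(\sigma x)$ is reverse well-ordered, and $q\mapsto c(x,q)$ is injective on it.

The truncation $x_{>q}=\sum_{p>q}E(p)\,x[p]$ belongs to $B(x,q)$ and is a truncation of $c(x,q)$. Since $Y_\alpha$ is hereditary and is an initial segment for $\lhd$, it contains $c(x,q)$ if and only if it contains $x_{>q}$. So $c(x,q)$ is $0$ or lies in the block of a truncation of $x$. There are fewer than $\kappa$ truncations, and each block has size $<\kappa$. By regularity, $|S(\sigma x)|<\kappa$.

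\smallskip
\emph{Step 2: $\sigma$ is an increasing isometry fixing $0$.} If $y\in B(x,q)$, then $B(x,p)=B(y,p)$ for all $p\geq q$, and \eqref{eq:sigma} gives
\begin{equation}\label{eq:isometry}
(\sigma x-\sigma y)[p]=s(B(x,p))\cdot(x-y)[p]\qquad(p\geq q).
\end{equation}
So $\sigma x-\sigma y$ and $x-y$ have the same sign and the same leading monomial. Also $\sigma0=0$, since $0$ is $\lhd$-least. In particular $\sigma(P)\subseteq P$ and $\chi\circ\sigma=\chi$.

\smallskip
\emph{Step 3: $\sigma:V\to V$ is surjective.} We first check that its image is closed under truncations. Let $x\in V$, let $I$ be an initial segment of $P$, and put $W=\{w\in V:S(w)\subseteq I\}$. Let $x'$ be the $\lhd$-least element of $x+W$. For $q\in I$ we have $c(x',q)=x'$, so $S(\sigma x')\cap I=\emptyset$. By Step 2, $\sigma x-\sigma x'\in W$. Hence $\sigma x'$ is the truncation of $\sigma x$ obtained by deleting the terms indexed by $I$.

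Now let $z=\sum_{i<\gamma}E(q_i)r_i\in V$ with $\gamma>0$. By induction on $\gamma$, we may assume that for each $j<\gamma$ there is $x_j$ with $\sigma x_j=\sum_{i<j}E(q_i)r_i$. It suffices to find $x$ such that $z$ is a truncation of $\sigma x$.

If $\gamma=j+1$, then \eqref{eq:isometry} shows that $x=x_j+E(q_j)\,r_j/s(B(x_j,q_j))$ works. If $\gamma$ is a limit, then $d(x_i,x_j)=q_i$ for $i<j$, so $(x_i)_{>q_i}$ is a truncation of $(x_j)_{>q_j}$. These series glue to a series $x$, which belongs to $V$ by the regularity of $\kappa$. For every $i<\gamma$ we have $x\in B(x_i,q_i)$, so $\sigma x\in B(\sigma x_i,q_i)=B(z,q_i)$. Hence $z$ is a truncation of $\sigma x$.

Thus $\sigma$ restricts to a chain automorphism of $P$.

\smallskip
\emph{Step 4: paths.} Let $p\in U_\xi$ and $q\in S(\sigma p)$, and put $c=c(p,q)$. Then $c\lhd p$ and $q=d(p,c)$. We have $c\in N_\xi$: otherwise $B(p,q)$ would contain two elements of $U_\xi$, hence it would contain $0$, and we would have $c=0\in N_\xi$. Therefore
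\[
S(\sigma p)\subseteq\{d(p,y):y\in N_\xi\}.
\]
By Lemma \ref{lem:step}, either $q\in N_\xi$, or $U_\xi$ has the form (b) with $p=u_n$ and $q=u_{n+1}$. In the second case $q=\min S(\sigma p)$, and $(\sigma p)[q]=\pm1$ by the choice of $s$.

Now suppose that $p_{k+1}\in S(\sigma p_k)$ for all $k\in\N$, and let $p_k\in U_{\xi_k}$. In the first case above $\xi_{k+1}<\xi_k$, and in the second $\xi_{k+1}=\xi_k$. So the second case holds for all large $k$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transserial}]
By Proposition \ref{prop:growth} and Lemma \ref{lem:twist}(1), $\K$ has an analytic logarithm satisfying (GA). Replace $E$ in Notation \ref{not:E} by the restriction to $V$ of the corresponding exponential. For $p\in P$, (GA) gives
\[
E(\chi p)\asymp p=\log E(p)<E(p)^{1/2}\prec E(p),
\]
so now $\chi p<p$. Take $\sigma$ as in Proposition \ref{prop:T4}. Then $\chi(\sigma p)=\chi p<p$, and $\log_\sigma$ is transserial by the two parts of Lemma \ref{lem:twist}.
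\end{proof}

\section{Models of real exponentiation}

\subsection{The restricted exponential}
To allow coefficients in a model of $T_{\exp}$ we need an analogue of Fact \ref{fact:an} for $T_e$. Freni \cite{Freni} has closely related results on the interpretation of reducts of $\R_{an}$ in Hahn fields, and we claim no priority for this step. We give a short proof by descent.

\begin{prop}\label{prop:restricted}
Let $(\rf,e)\models T_e$, let $G$ be divisible, and let $\K=\rf((G))_\kappa$. Extend $e$ to the interval $[0,1]$ of $\K$ by
\begin{equation}\label{eq:e}
e(r+\eps)=e(r)\sum_{n\geq0}\frac{\eps^n}{n!}\qquad(r\in\rf,\ \eps\in o(1)).
\end{equation}
Then $(\K,e)\models T_e$.
\end{prop}
\begin{proof}
Since $T_e$ is complete, there is $\rf^*\models T_{an}$ such that $(\rf^*,e)$ is an elementary extension of $(\rf,e)$. We may take $(\rf^*,e)$ to be $|\rf|^+$-saturated and strongly $|\rf|^+$-homogeneous, by choosing for $\rf^*$ a special model whose cardinality has large cofinality \cite[Chapter 10]{Hodges}. No element of $\rf^*\setminus\rf$ is model-theoretically algebraic over $\rf$. Hence $\rf$ is the fixed field of the group $A$ of automorphisms of $(\rf^*,e)$ over $\rf$.

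By Fact \ref{fact:an}, $\K^*=\rf^*((G))_\kappa$ is a model of $T_{an}$, in which $e$ is given by \eqref{eq:e}. So $(\K^*,e)\models T_e$. The group $A$ acts on the ordered field $\K^*$ through the coefficients, and by \eqref{eq:e} this action commutes with $e$. Its fixed field is $\K$. Thus $\K$ is definably closed in $(\K^*,e)$. An o-minimal expansion of an ordered field has definable Skolem functions, so $(\K,e)$ is an elementary substructure of $(\K^*,e)$.
\end{proof}

\subsection{The criterion}
Let $T$ be either $T_{\exp}$ or $T_{an,\exp}$. In the second case, the restricted analytic functions on $\K$ are interpreted as in Fact \ref{fact:an}.

\begin{thm}\label{thm:main}
Let $\rf\models T$ and $\K=\rf((G))_\kappa$. The following are equivalent:
\begin{enumerate}
\item $\K$ admits a compatible exponential;
\item $G\cong\K^\uparrow$ as ordered groups;
\item $\K$ admits a transserial logarithm which makes it a model of $T$ and an elementary extension of $\rf$.
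\end{enumerate}
If $\rf$ is archimedean, the word ``compatible'' can be omitted from \textup{(1)}.
\end{thm}
\begin{proof}
Clearly (3) implies (1). Lemma \ref{lem:compatible} shows that (1) implies (2), and gives the last sentence.

Assume (2). Then $G$ is divisible, and Theorem \ref{thm:transserial} gives a transserial logarithm extending that of $\rf$. Let $\exp$ be its inverse, and let $x\geq n^2$. If $x>\rf$, then (GA) at $y=\exp(x)$ gives $\exp(x)>x^n$. Otherwise $x=r+\eps$ with $r\in\rf$, $r\geq n^2$ and $\eps\in o(1)$. Then $\exp(x)-x^n$ differs by an element of $o(1)$ from $\exp(r)-r^n\in\rf^{>0}$, so again $\exp(x)>x^n$.

On $O(1)$ the function $\exp$ is given by Taylor expansion. We conclude by Fact \ref{fact:axioms}, using Proposition \ref{prop:restricted} if $T=T_{\exp}$ and Fact \ref{fact:an} if $T=T_{an,\exp}$. The extension is elementary by model completeness.
\end{proof}

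\begin{rem}
Condition (2) says that $G\cong H(\Gamma)$ for some chain $\Gamma$ with $\Gamma\cong H(\Gamma)^{>1}$. So every field obtained by the iteration of \cite{KS}, or of \cite[Fact 4.4]{BKMM}, expands to a model of $T$, whatever the initial chain and the initial embedding.

If $\K$ is an omega-field, then $G\cong\K\cong\K^{>0}\cong G^{>1}$ as chains. Hence $G\cong\K\cong H(G)\cong H(G^{>1})\cong\K^\uparrow$ as ordered groups, and we recover \cite[Theorem 3.8]{BKMM}.
\end{rem}

The assumption on the coefficients is also necessary.

\begin{cor}\label{cor:coefficients}
Let $\rf$ be any real closed field. Then $\K=\rf((G))_\kappa$ can be expanded to a model of $T$ with a compatible exponential if and only if $\rf$ can be expanded to a model of $T$ and $G\cong\K^\uparrow$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:compatible}, it only remains to show that such an expansion of $\K$ yields one of $\rf$. Every unary function definable in $\R_{an,\exp}$ is eventually bounded by an iterate of $\exp$ \cite{DM}. Since $O(1)$ is convex and closed under $\exp$, it is therefore closed under all continuous $\emptyset$-definable functions $\K\to\K$, that is, it is $T$-convex. The residue field of a $T$-convex subring can be expanded to a model of $T$ \cite{DL}.
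\end{proof}

\section{Fields of series where the criterion fails}

The proof of Theorem \ref{thm:main} depends on the freedom to move supports along arbitrary chain isomorphisms. We now remove that freedom by imposing different bounds on the supports at different scales.

\begin{thm}\label{thm:examples}
For each of the following properties there are a divisible group $G$ and an analytic subfield $\K\subseteq\R((G))$ with that property.
\begin{enumerate}
\item $\K$ has an analytic logarithm, but no exponential makes it a model of $T_{\exp}$.
\item $\K$ is an omega-field, but it has no exponential.
\end{enumerate}
\end{thm}

Call an ordered abelian group \textbf{long} if the lexicographically ordered group $\R^{\omega_1}$ embeds in it as an ordered group.

\begin{lem}\label{lem:long}
For any ordered abelian group $M$, the additive group of $\R((M))_{\aleph_1}$ is not long.
\end{lem}
\begin{proof}
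Suppose that $\varphi$ is an embedding. For $\alpha<\omega_1$ let $\delta_\alpha\in\R^{\omega_1}$ be the characteristic function of $\{\alpha\}$, and let $m_\alpha$ be the leading monomial of $\varphi(\delta_\alpha)$. These monomials are strictly decreasing.

For $r\in\R^{\omega_1}$ let $r_{\leq\alpha}$ be obtained by setting the coordinates after $\alpha$ to zero. Choose $r(\alpha)\in\{0,1\}$ recursively so that $m_\alpha\in\supp\varphi(r_{\leq\alpha})$. This is possible because the two choices give images differing by $\varphi(\delta_\alpha)$. Since $\varphi(r-r_{\leq\alpha})\prec m_\alpha$, every $m_\alpha$ belongs to $\supp\varphi(r)$. But this support is countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Take $\kappa=\aleph_2$ and $\rf=\R$. Order $\Gamma_0=\N\times\omega_1$ by declaring $(n,\alpha)<(m,\beta)$ if $n<m$, or if $n=m$ and $\alpha>\beta$. Consider the chain embedding $\Gamma_0\to H(\Gamma_0)^{>1}$ given by $(n,\alpha)\mapsto t^{(n+1,\alpha)}$. By \cite[Fact 4.4(1) and Lemma 3.3]{BKMM}, it extends to a chain isomorphism
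\[
\eta:\Gamma\cong H(\Gamma)^{>1}\quad\text{in case (1)},\qquad \eta:\Gamma\cong H(\Gamma)\quad\text{in case (2)},
\]
for a suitable chain $\Gamma\supseteq\Gamma_0$ depending on the case. Put $M=H(\Gamma)$ and $\LL=\R((M))_{\aleph_2}$. Let $\LL^\circ=\LL^\uparrow$ in case (1), and $\LL^\circ=\LL$ in case (2). The formula
\[
\theta\Big(\sum_i\eta(\gamma_i)r_i\Big)=\prod_it^{\gamma_ir_i}
\]
defines an isomorphism of ordered groups $\theta:\LL^\circ\to M$. Writing $x_{n,\alpha}=t^{(n,\alpha)}$, we have $\theta(x_{n+1,\alpha})=x_{n,\alpha}$.

Let $M_0$ be the convex subgroup of $M$ generated by $x_{0,0}$. Let $\LL'$ be the set of $f\in\LL$ whose support meets every coset of $M_0$ in a countable set. This set contains $\R$ and $M$, and is closed under sums and truncations. It is closed under products: the supports of two series have reverse well-ordered images in $M/M_0$, so only finitely many pairs of cosets contribute to a given coset in the product. Taking countable unions of supports, we see that it is closed under the evaluation of power series, and hence under inverses. So $\LL'$ is an analytic subfield of $\R((M))$.

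For a subgroup $G$ of $M$ put
\[
\K_G=\LL'\cap\R((G)),\qquad \Phi(G)=\theta(\K_G\cap\LL^\circ).
\]
Then $\Phi(G)$ is a divisible subgroup of $M$, and $\Phi$ preserves inclusions. The group generated by the $x_{n,\alpha}$ is contained in its image under $\Phi$. Iterating $\Phi$ from this group, with unions at limit stages, we reach a group $G=\Phi(G)$ containing all the $x_{n,\alpha}$. Let $\K=\K_G$, an analytic subfield of $\R((G))$. In case (1), $\theta$ restricts to an isomorphism $\K^\uparrow\cong G$, so $\K$ has an analytic logarithm. In case (2), it restricts to an isomorphism $\K\cong G$, so $\K$ is an omega-field.

The monomials $x_{1,\alpha}$ lie in pairwise distinct cosets of $M_0$. Hence
\[
A=\Big\{\sum_{\alpha<\omega_1}x_{1,\alpha}r_\alpha:r_\alpha\in\R\Big\}
\]
is a copy of $\R^{\omega_1}$ inside $\K^\uparrow$. Its elements are $\preceq x_{1,0}$, so $\theta(A)$ is contained in $G_0=G\cap M_0$. Thus $G_0$ is long. On the other hand,
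\[
D=\{f\in\K^\uparrow:\supp f\subseteq G_0\}
\]
is a non-zero convex subgroup of $\K^\uparrow$ whose elements have countable support. By Lemma \ref{lem:long}, $D$ is not long.

(1) Suppose that some logarithm makes $\K$ a model of $T_{\exp}$. Its inverse is compatible, because $2<\exp(1)<3$. So sending $g$ to the component of $\log(g)$ in $\K^\uparrow$ embeds the ordered group $G$ in $\K^\uparrow$. Since $0<\log(g)<g$ for $g>1$, this embedding maps $G_0$ into $D$. Hence $D$ is long, a contradiction.

(2) Suppose that $\K$ has an exponential. By Lemma \ref{lem:compatible}, $\K^\uparrow\cong G\cong\K$ as ordered groups, so $D$ is isomorphic to a non-zero convex subgroup of $\K$. If $b>0$ belongs to this subgroup, then the subgroup contains $(b/x_{1,0})A$. Again $D$ is long, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} A.~Berarducci and P.~Freni, \emph{On the value group of the transseries}, Pacific J. Math. 312 (2021); arXiv:2101.04002.

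\bibitem{BKMM} A.~Berarducci, S.~Kuhlmann, V.~Mantova and M.~Matusinski, \emph{Exponential fields and Conway's omega-map}, Proc. Amer. Math. Soc. 151 (2023); arXiv:1810.03029. Numbering refers to the version of January 2019.

\bibitem{DL} L.~van den Dries and A.~H.~Lewenberg, \emph{$T$-convexity and tame extensions}, J. Symbolic Logic 60 (1995), 74--102.

\bibitem{DMM} L.~van den Dries, A.~Macintyre and D.~Marker, \emph{The elementary theory of restricted analytic fields with exponentiation}, Ann. of Math. (2) 140 (1994), 183--205.

\bibitem{DM} L.~van den Dries and C.~Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994), 19--56.

\bibitem{Ervin} G.~Ervin, \emph{Every linear order isomorphic to its cube is isomorphic to its square}, Adv. Math. 313 (2017); arXiv:1609.07872.

\bibitem{Freni} P.~Freni, \emph{Truncations in languages of generalized power series and the structure of $T$-$\lambda$-spherical completions of o-minimal fields}, arXiv:2407.07442.

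\bibitem{Hodges} W.~Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem{Krapp} L.~S.~Krapp, \emph{Value groups and residue fields of models of real exponentiation}, J. Log. Anal. 11 (2019); arXiv:1803.03153.

\bibitem{FVK} F.-V.~Kuhlmann, \emph{Abelian groups with contractions I}, Contemp. Math. 171 (1994), 217--241.

\bibitem{KKS} F.-V.~Kuhlmann, S.~Kuhlmann and S.~Shelah, \emph{Exponentiation in power series fields}, Proc. Amer. Math. Soc. 125 (1997), 3177--3183.

\bibitem{KS} S.~Kuhlmann and S.~Shelah, \emph{$\kappa$-bounded exponential-logarithmic power series fields}, Ann. Pure Appl. Logic 136 (2005), 284--296.

\bibitem{Ressayre} J.-P.~Ressayre, \emph{Integer parts of real closed exponential fields}, in: Arithmetic, Proof Theory, and Computational Complexity, Oxford University Press, 1993, 278--288.

\bibitem{Schmeling} M.~C.~Schmeling, \emph{Corps de transs\'eries}, Ph.D. thesis, Universit\'e Paris VII, 2001.

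\bibitem{Wilkie} A.~J.~Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. 9 (1996), 1051--1094.

\end{thebibliography}

\end{document}
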